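\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\xhdr}[1]{\vspace{3pt}\noindent{\bf #1.}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\TKW}{T_{\mathsf{KW}}}
\newcommand{\TSC}{T_{\mathsf{SC}}}
\newcommand{\eps}{\varepsilon}

\title{A Coin-Toss Proof that Prophet Inequality Is Robust to\\
Strategic Reward Signaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A searcher who accepts the first reward that reaches half of the expected
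maximum earns at least half of the prophet value. Tang, Xu, Zhang and Zhu
proved that she still earns a $\frac{1-1/e}{2}$ fraction when each reward is
held by a player who signals strategically in order to be selected.

We give a short proof of their theorem that never determines the players'
optimal strategies. We only compare each player with one who says ``yes''
whenever his reward is high or an independent coin lands heads. One computation
then gives (1) the strategic and the non-strategic guarantee together, for
arbitrary distributions with or without atoms; and (2) the ratio
$\frac{1-1/e}{2}$ when an arbitrary, unknown subset of the players is strategic.
\end{abstract}

\section{Introduction}

The prophet inequality \citep{KS77} compares a searcher, who inspects
independent rewards one by one and may keep only the current one, with a prophet
who takes the largest. The searcher can secure half of the prophet value $\OPT$
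with a single threshold \citep{SC84}, and one threshold that works is
$\TKW=\OPT/2$ \citep{KW12}.

In hiring or investing, however, the searcher learns about a reward from a party
who wants to be chosen. \citet{TXZZ24} model this by letting the holder of each
reward design the signal that she sees. Their main theorem says that $\TKW$ then
still secures $\frac{1-1/e}{2}\cdot\OPT$.

Their proof characterizes each player's optimal signal by a pooling cutoff and
bounds $\OPT$ in terms of these cutoffs. It then constructs an auxiliary
threshold at which all $N$ players are rejected with probability $(1-1/N)^N$,
analyzes that threshold, and returns to $\TKW$ by monotonicity. Distributions
with atoms need a second pass, in which atoms are split. The non-strategic
guarantee is quoted from the literature.

\xhdr{Our Results}
We prove the same theorem (Theorem~\ref{thm:main}) without any of these steps.
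Given a threshold $T$, call $s_i=\E[(X_i-T)^+]$ the \emph{surplus} of player $i$.
A truthful player delivers this surplus to the searcher when she reaches him. A
strategic player may instead spend it on bluffing. A bluff costs at most $T$, so
he can afford to bluff with probability $\min\{1,s_i/T\}$, whatever his reward is
(Lemma~\ref{lem:coin}). At $T=\TKW$ the surpluses sum to at least $T$. Hence,
when all players are strategic, all are rejected with probability at most
$\prod_i e^{-s_i/T}\le 1/e$, which gives the ratio $\frac{1-1/e}{2}$.

Keeping track of the truthful players' surplus in the same computation proves the
non-strategic guarantee and covers every mixture of the two kinds of player. The
lemma also gives a short proof of the tightness result of \citet{TXZZ24}
(Proposition~\ref{prop:tight}). No outside result is used in our proofs.

\xhdr{Additional Related Work}
The constant $\frac{1-1/e}{2}$ was obtained earlier by \citet{DMZ22}, for
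anonymous pricing with value maximizers under a return-on-investment constraint.
Such a buyer faces the same constraint as a signaling player: his average value
upon purchase must cover the price. The strategic guarantee thus goes back in
substance to their work. As we recall it, their analysis also uses the price
$\OPT/2$ and shows that the purchase probabilities sum to at least one. We claim
no novelty for that intermediate statement, and our step-by-step comparison above
is only with \citet{TXZZ24}. \citet{JS26} recently improved the pricing guarantee
to $1/e$ of the optimal revenue, also for mixtures with regular utility
maximizers, by a reduction to the theorem of \citet{AHNPY19}. Their result
concerns the revenue-optimal price rather than $\TKW$.

Our ingredients are familiar. Splitting the payoff into a threshold part and a
surplus part is the standard analysis of threshold policies \citep{SC84,KW12};
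see \citet{Zhang26} for a recent account. Pooling the good states with a random
fraction of the bad ones is the prosecutor's strategy of \citet{KG11}. Bounding
an equilibrium through one convenient deviation is the method of smoothness
arguments \citep{R15}. Our contribution is the choice of the bias $s_i/T$, which
makes the quantity from the classic analysis control the strategic players too.

\section{Preliminary}

We use the model of \citet{TXZZ24}, except that we allow some players to be
truthful while others are strategic.

\xhdr{Classic prophet inequality}
The rewards $X_1,\dots,X_N$ are independent and non-negative, with known
distributions and finite means. Write $\OPT=\E[\max_iX_i]$ and $\TKW=\OPT/2$. We
assume $\OPT>0$, since otherwise there is nothing to prove. For a threshold
$T>0$, let
\[
  s_i=\E[(X_i-T)^+].
\]

\xhdr{Prophet inequality with strategic reward signaling}
The searcher first announces $T$. Each player $i$ then publicly commits to a
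\emph{signaling scheme}, which generates a signal $\sigma_i$ from $X_i$ and
private randomness. The pairs $(X_i,\sigma_i)$ are independent across players.
Player $i$ \emph{passes} on the event
\[
  A_i=\{\E[X_i\mid\sigma_i]\ge T\},\qquad\text{and we write } p_i=\Pr[A_i].
\]
The searcher visits the players in order and receives the reward of the first
one who passes, or $0$ if nobody does.

A \emph{truthful} player sends $\sigma_i=X_i$. A \emph{strategic} player wants to
be selected. He cannot affect whether he is reached, so he chooses a scheme that
maximizes $p_i$. Let $u_K(T)$ be the searcher's expected payoff when the players
in $K\subseteq[N]$ are strategic and the rest are truthful. Our bounds hold
whichever optimal schemes are chosen.

\begin{definition}[Robustness]
The threshold $T$ is \emph{$\alpha$-robust} if
$u_{[N]}(T)\ge\alpha\cdot\OPT$ and $u_\emptyset(T)\ge\frac12\cdot\OPT$.
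\end{definition}

\section{Warm-up: Bluffing with a Coin}

The following lemma is all we need to know about strategic behavior.

\begin{lemma}[Coin Bound]\label{lem:coin}
For any threshold $T>0$, a strategic player $i$ has $p_i\ge\min\{1,s_i/T\}$.
\end{lemma}

\begin{proof}
Let $r=\min\{1,s_i/T\}$, and assume $r>0$. The player could toss an independent
coin that lands heads with probability $r$, and send ``yes'' if $X_i\ge T$ or the
coin lands heads, and ``no'' otherwise. The event $Y$ that he sends ``yes'' has
probability at least $r$. Since $X_i\ge0$,
\[
  \E[(X_i-T)\one_Y]\;=\;s_i-r\,\E[(T-X_i)^+]\;\ge\;s_i-rT\;\ge\;0 .
\]
So $\E[X_i\mid Y]\ge T$, and he passes whenever he sends ``yes''. An optimal
scheme passes at least as often.
\end{proof}

\section{Achieving \texorpdfstring{$\frac{1-1/e}{2}$}{(1-1/e)/2}-robustness
for Arbitrary Distributions}\label{sec:main}

The first assertion below is Theorem~4.1 of \citet{TXZZ24}. The second extends it
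to mixed populations.

\begin{theorem}\label{thm:main}
For arbitrary reward distributions, the threshold $\TKW$ is
$\frac{1-1/e}{2}$-robust. Moreover,
$u_K(\TKW)\ge\frac{1-1/e}{2}\cdot\OPT$ for every $K\subseteq[N]$.
\end{theorem}

The constant cannot be improved within the usual range of thresholds for the
classic problem. That range is $[\TKW,\max\{\TSC,T^*\}]$, where
$\TSC=\sup\{t:\Pr[\max_iX_i\ge t]\ge\frac12\}$ and $T^*$ solves
$T^*=\sum_i\E[(X_i-T^*)^+]$.

\begin{proposition}[Tightness; \citealp{TXZZ24}]\label{prop:tight}
Let $N\ge2$ and $\alpha>\frac12\bigl(1-(1-\frac1{N-1})^{N-1}\bigr)$. There is an
instance with $N$ players on which no threshold in $[\TKW,\max\{\TSC,T^*\}]$ is
$\alpha$-robust.
\end{proposition}

The bound on $\alpha$ tends to $\frac{1-1/e}{2}$ as $N\to\infty$. The proposition
is proved in Appendix~\ref{apx:tight} and is not needed for the theorem.

\subsection{Proof of Theorem~\ref{thm:main}}

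\begin{proof}
Let $T=\OPT/2$ and $x=\sum_{i\in K}s_i/T$. Let $Q=\prod_i(1-p_i)$ be the
probability that nobody passes. For $i\in K$, Lemma~\ref{lem:coin} gives
$1-p_i\le\max\{0,1-s_i/T\}\le e^{-s_i/T}$. Hence $Q\le e^{-x}$.

Taking expectations in $\max_iX_i\le T+\sum_i(X_i-T)^+$ gives $\sum_is_i\ge T$.
Hence $\sum_{i\notin K}s_i\ge T(1-x)$.

The searcher reaches player $i$ with probability
$R_i=\prod_{j<i}(1-p_j)\ge Q$, independently of $(X_i,\sigma_i)$. The quantity
$\E[(X_i-T)\one_{A_i}]$ is non-negative by the definition of $A_i$, and it equals
$s_i$ if $i$ is truthful. Therefore
\begin{align*}
  u_K(T)&=T(1-Q)+\sum_iR_i\,\E[(X_i-T)\one_{A_i}]\\
        &\ge T(1-Q)+QT(1-x)\;=\;T(1-xQ)\;\ge\;(1-xe^{-x})\cdot\frac{\OPT}{2}.
\end{align*}
For $K=\emptyset$ we have $x=0$, which gives the ratio $\frac12$. For every $K$
we have $xe^{-x}\le1/e$, which gives the ratio $\frac{1-1/e}{2}$.
\end{proof}

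\begin{remark}[Equilibria]
A player who is never reached is indifferent among all schemes, so at a Nash
equilibrium he need not maximize $p_i$. The theorem holds at every such
equilibrium nonetheless. Optimality was used only to show $Q\le e^{-x}$, which is
trivial if $Q=0$. If $Q>0$, then every $R_i$ is positive, and maximizing the
selection probability $R_ip_i$ is the same as maximizing $p_i$.
\end{remark}

\begin{remark}[Other Thresholds and Finite $N$]
The proof uses only $T\ge\OPT/2$ and $\sum_is_i\ge T$, so it applies to every
$T\in[\TKW,T^*]$. When all players are strategic, Lemma~\ref{lem:coin} gives
$\sum_ip_i\ge1$. The AM--GM inequality then gives $Q\le(1-1/N)^N$, and hence the
ratio $\frac12\bigl(1-(1-1/N)^N\bigr)$ from Lemma~4.4 of \citet{TXZZ24}.
\end{remark}

\section{Conclusion and Future Directions}

Both guarantees of $\TKW$ come from the inequality $\sum_is_i\ge T$: a truthful
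player hands his surplus to the searcher, and a strategic player converts it into
probability of passing. We have not revisited the results of \citet{TXZZ24} for
identical or log-concave distributions, nor their question about thresholds
outside the usual range. Since Lemma~\ref{lem:coin} concerns one player and one
threshold, it may also be useful when the searcher selects several players.

\appendix
\section{Missing Proofs in Section~\ref{sec:main}}\label{apx:tight}

The instance below is that of \citet{TXZZ24}, up to scaling and order.
Lemma~\ref{lem:coin} replaces the computation of its equilibrium.

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
Let $n=N-1$ and $0<\eps<\frac12$. For $i\le n$, let $X_i=1/\eps$ with probability
$\eps/n$, and $X_i=0$ otherwise. Let $X_N=1-2\eps$ surely. The probability $\pi$
that some reward equals $1/\eps$ satisfies $\eps-\eps^2/2\le\pi\le\eps$, so
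\[
  \OPT=\pi/\eps+(1-\pi)(1-2\eps)\ge(1-\eps/2)+(1-3\eps)>2-4\eps .
\]
Thus $\TKW>1-2\eps$. Also $\TSC=1-2\eps$ because $\pi<\frac12$, and $T^*<1$
because $\sum_i\E[(X_i-1)^+]=1-\eps<1$. So every $T$ in the stated range
satisfies $1-2\eps<T<1$.

At such a threshold player $N$ never passes. For $i\le n$ we have
$s_i=(1-\eps T)/n$, so Lemma~\ref{lem:coin} gives $p_i\ge(1-\eps)/n$. Using
$\E[X_i\one_{A_i}]\le\E[X_i]=1/n$, we obtain
\[
  u_{[N]}(T)=\sum_{i=1}^n\E[X_i\one_{A_i}]\prod_{j<i}(1-p_j)
  \le\frac1n\sum_{i=1}^n\Bigl(1-\frac{1-\eps}{n}\Bigr)^{i-1}
  =\frac{1-\bigl(1-\frac{1-\eps}{n}\bigr)^n}{1-\eps}.
\]
This bound does not depend on $T$. Divided by $2-4\eps$, it tends to
$\frac12\bigl(1-(1-1/n)^n\bigr)<\alpha$ as $\eps\to0$. Hence, for small $\eps$,
we have $u_{[N]}(T)<\alpha\cdot\OPT$ throughout the range.
\end{proof}

\end{document}
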